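\documentclass[11pt]{article}

\usepackage{latexsym,amsfonts,amsmath,amssymb,hyperref}

\newcommand{\EE}{\mbox{\bf E}\,}
\newcommand{\PP}{\mbox{\bf P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}{\setminus}
\DeclareMathOperator{\Ree}{Re}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Short Proofs that Plane Brownian Motion\\ Has a Loop-Erasure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhan's theorem that a plane Brownian motion, run until it leaves a simply connected domain, has a loop-erasure whose reversal is a radial SLE$_2$ curve. For the time-reversed Brownian motion we give a still shorter proof, which consists of a computation with one straight slit and Donsker's theorem.
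\end{abstract}

\section{Introduction}
The loop-erasure of a finite path on a graph \cite{Law} starts at the first vertex of the path, and leaves each vertex that it reaches by the step which the path takes after its last visit there. Thus the path never comes back to what has already been kept. Zhan \cite{Zhan} made this property into a definition for curves. A {\it loop-erasure} of a curve $X(s)$, $a\le s\le b$, is a curve $\gamma(t)$, $c\le t\le d$, together with an increasing map $w:[c,d]\to[a,b]$, such that $w(c)=a$, $X(w(d))=X(b)$, and
\begin{equation}
\gamma[c,t]\cap X[w(t),b]=\{\gamma(t)\}=\{X(w(t))\},\qquad c\le t\le d.\label{def}
\end{equation}

The main theorem of \cite{Zhan} says that a plane Brownian motion stopped on the boundary of a simply connected domain has a loop-erasure which is the reversal of a radial SLE$_2$ curve $\beta$. The direction of time needs some care here. The argument in \cite{Zhan} shows that the Brownian motion first hits each $\beta[0,t]$ at its tip. This is (\ref{def}) for $\beta$ and the {\it time-reversed} Brownian motion, which is a different assertion. For instance, the path $(1,2,3,1,3,4)$ has loop-erasure $(1,3,4)$, while its reversal has loop-erasure $(4,3,2,1)$. (We refer to the arXiv text of January 2010. As we recall, the journal version states the theorem for the time-reversal.) We prove both assertions, by two independent arguments.

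Zhan's proof builds a local martingale in two time variables, extends it to bounded martingales by the coupling technique of \cite{reversibility}, and takes a limit of Girsanov transforms. Other work approaches the question by adding loops to SLE$_2$, at the level of hulls \cite{LSW-8/3,LW}, of ranges \cite{SS}, and recently of parametrized paths \cite{BS}. The last result, due to Berestycki and Sauzedde, is much more precise than ours. Its proof starts from the theorem of Lawler, Schramm and Werner \cite{LSW-2} that loop-erased random walk (LERW) converges to SLE$_2$. We use none of these results.

For the time-reversal, we read the driving function off the Brownian path. Attach a short radial slit at the exit point, stop the path when it first hits the slit, map the slit domain onto the disc, and repeat. The successive exit angles form a random walk with i.i.d.\ increments, whose variance is asymptotically twice the capacity of the slit. This explains the value $\kappa=2$, and the coupling is obtained by shrinking the slit. Iterated conformal maps are a familiar device \cite{HL}. Hastings \cite{Has} used them to model Laplacian random walks, and Bauer \cite{Bau} showed that slit maps driven by a random walk converge to SLE. What appears to be new is to let a single Brownian path choose all the slits.

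For the forward direction we take a subsequential limit of a random walk together with its loop-erasure. The outline is that of \cite{LSW-2}, from which we borrow the Poisson kernel martingale. The use of the Beurling estimate to rule out near-loops goes back to Schramm \cite{S-SLE}, and the crossing argument for Poisson kernels is in the spirit of \cite{YY,CS}. The proof is short because of the order of the steps. Tightness is automatic when the erased path keeps the clock of the walk, and the limit is seen to be a simple curve before it is identified. Hence no estimate uniform over domains is needed.

\section{Plane Brownian Motion and the Main Theorem}
Let $D\subsetneqq\C$ be a simply connected domain containing $0$. Let $B$ be a standard complex Brownian motion started from $0$, and let $\tau_D$ be its exit time from $D$, which is a.s.\ finite. By a radial SLE$_2$ curve in $D$ we always mean one that grows towards $0$ from a random prime end, distributed according to harmonic measure seen from $0$.

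\begin{Theorem}\label{main}
On an enlargement of the probability space there are radial SLE$_2$ curves $\beta$ and $\widetilde\beta$ in $D$ such that almost surely
\begin{itemize}
\item[(a)] $\beta$ is a loop-erasure of $B(\tau_D-s)$, $0\le s\le\tau_D$;
\item[(b)] the reversal of $\widetilde\beta$ is a loop-erasure of $B(s)$, $0\le s\le\tau_D$.
\end{itemize}
\end{Theorem}

Part (b) is the theorem stated in \cite{Zhan}, and part (a) is what the argument there establishes. For each part it is enough to construct some coupling with the required property, since the curve can then be sampled from its conditional law given $B$.

Let $\D$ be the unit disc and $\TT$ its boundary. Let $X$ be a Brownian motion from $0$, stopped at its exit time $\tau$ from $\D$. The image of a path under a conformal map $F$ will be run with the usual clock $\int|F'|^2ds$, so that Brownian motion is mapped to Brownian motion. If $F$ maps $\D$ onto $D$ and fixes $0$, we may take $B=F(X)$. Setting $F(X(\tau))=B(\tau_D)$ makes $F$ a homeomorphism from $X[0,\tau]$ onto $B[0,\tau_D]$, so $F$ carries loop-erasures to loop-erasures. It also preserves SLE$_2$ and harmonic measure. So from now on $D=\D$.

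Let $P(z)=\Ree\frac{1+z}{1-z}$, and let $Y=X/X(\tau)$. By rotation invariance, $X(\tau)$ is uniform on $\TT$ and independent of $Y$. Thus $Y$ is Brownian motion conditioned to exit at $1$, which is the Doob transform of $X$ by $P$ \cite{Doob}. This means that, for any stopping time $\sigma$ and any functional $\Phi\ge0$,
\begin{equation}
\EE\big[\Phi(Y[0,\sigma]);\,\sigma<\tau\big]=\EE\big[\Phi(X[0,\sigma])\,P(X(\sigma));\,\sigma<\tau\big],\label{doob}
\end{equation}
where on each side $\sigma$ and $\tau$ are evaluated on the path in question. Taking for $\sigma$ the hitting time of $\{P=\eps\}$, we get
\begin{equation}
\PP\Big[\inf_{s<\tau}P(Y(s))<\eps\Big]\le\eps,\qquad 0<\eps<1.\label{horo}
\end{equation}
Note that $\{z\in\D:P(z)\ge\eps\}$ is a disc which touches $\TT$ only at $1$.

\section{Radial Loewner Evolution}
For a piecewise continuous real function $\xi$, consider the equation
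$$\pa_tg_t(z)=g_t(z)\frac{e^{i\xi(t)}+g_t(z)}{e^{i\xi(t)}-g_t(z)},\qquad g_0(z)=z.$$
Let $D_t$ be the set of $z\in\D$ for which the solution exists on $[0,t]$. Then $g_t$ maps $D_t$ conformally onto $\D$, with $g_t(0)=0$ and $g_t'(0)=e^t$. The number $t$ is the {\it capacity} of $\D\sem D_t$. By the theorems of Schwarz and Koebe, the distance from $0$ to $\pa D_t$ lies in $[e^{-t}/4,e^{-t}]$. We write
$$Q_t(z)=P\big(e^{-i\xi(t)}g_t(z)\big),\qquad z\in D_t.$$
The following facts are standard \cite{LawSLE,Pom}.
\begin{itemize}
\item[(L1)] If $\xi^n\to\xi$ locally uniformly, then each compact subset of $D_t$ lies in $D^n_t$ for large $n$, and $g^n_t\to g_t$ uniformly on it. This is Gronwall's lemma.
\item[(L2)] Let $\beta$ be a simple curve from $\TT$ to $0$ which lies in $\D$ after its initial point. When $\beta$ is parametrized by capacity, there is a continuous $\xi$ with $D_t=\D\sem\beta[0,t]$. The map $g_t^{-1}$ extends continuously to $\overline\D$. The tip $\beta(t)$ has the single preimage $e^{i\xi(t)}$, and each $\beta(s)$, $0<s<t$, has two preimages.
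\item[(L3)] Let $\xi=\xi(0)+\sqrt2\,W$, where $\xi(0)$ is uniform on $[0,2\pi)$ and $W$ is an independent standard real Brownian motion. Then a.s.\ the domains $D_t$ come from a simple curve $\beta(t)$, $0\le t<\infty$, as in (L2) \cite{RS}. This curve is the radial SLE$_2$ curve in $\D$.
\end{itemize}

\section{Exploration by Slits}
In this section we prove Theorem \ref{main}(a). Fix $\delta>0$, and let $\varphi$ be the map $g_\delta$ for the driving function $\xi\equiv0$. Solving the equation gives
\begin{equation}
\frac{\varphi(z)}{(1+\varphi(z))^2}=e^\delta\frac{z}{(1+z)^2},\label{slit}
\end{equation}
and the domain of $\varphi$ is $\D\sem S$, where $S$ is a real interval ending at $1$. Let $\sigma$ be the exit time of $Y$ from $\D\sem S$. Write the endpoint of $\varphi(Y[0,\sigma])$ as $e^{i\theta}$ with $\theta\in(-\pi,\pi]$, and let
$$Y'=e^{-i\theta}\varphi(Y[0,\sigma]).$$

\begin{Lemma}\label{step}
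The path $Y'$ has the law of $Y$ and is independent of $\theta$. The angle $\theta$ is symmetric, $|\theta|\le\pi\sqrt\delta$, and $\EE\theta^2=(2+o(1))\delta$ as $\delta\to0$.
\end{Lemma}
{\bf Proof.} Let $a=\sqrt{1-e^{-\delta}}$. For $z=\varphi^{-1}(e^{i\theta})$, formula (\ref{slit}) reads
$$\Big(\frac{1-z}{1+z}\Big)^2=1-\frac{e^{-\delta}}{\cos^2(\theta/2)}=\frac{a^2-\sin^2(\theta/2)}{\cos^2(\theta/2)}.$$
So $z\in S$ exactly when $|\sin(\theta/2)|<a$, and in that case $P(z)$ equals
$$p(\theta):=\frac{\cos(\theta/2)}{\sqrt{a^2-\sin^2(\theta/2)}}.$$
Put $p(\theta)=0$ for the other values of $\theta$. By (\ref{doob}) and conformal invariance, the law of $\varphi(Y[0,\sigma])$ on the event $\{\sigma<\tau\}$ is the law of $X$ weighted by $p(\arg X(\tau))$. In the variable $x=\sin(\theta/2)$ we have
$$p(\theta)\frac{d\theta}{2\pi}=\frac{dx}{\pi\sqrt{a^2-x^2}},\qquad |x|<a.$$
This is the arcsine law. It has mass $1$, so $\sigma<\tau$ a.s. The weight depends only on $X(\tau)$, which is independent of $X/X(\tau)$, and this gives the first assertion. The second follows from $\theta=2\arcsin x$, $|x|<a\le\sqrt\delta$, and $\EE x^2=a^2/2$. $\Box$

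\vskip 3mm
We now iterate. Write $X(\tau)=e^{i\theta_0}$ with $\theta_0\in[0,2\pi)$, and let $Y_0=Y$. Obtain $(\theta_{k+1},Y_{k+1})$ from $Y_k$ in the same way as $(\theta,Y')$ was obtained from $Y$. By Lemma \ref{step} and induction, each $Y_k$ has the law of $Y$, and $\theta_1,\theta_2,\dots$ are independent copies of $\theta$, independent of $\theta_0$. Let
$$\xi^\delta(t)=\theta_0+\theta_1+\dots+\theta_{\lfloor t/\delta\rfloor},$$
and let $g^\delta_t$, $D^\delta_t$, $Q^\delta_t$ correspond to this driving function. Let $T^\delta_t$ be the exit time of $X$ from $D^\delta_t$. The maps $G_k=e^{-i\xi^\delta(k\delta)}g^\delta_{k\delta}$ satisfy $G_0(z)=e^{-i\theta_0}z$ and $G_{k+1}=e^{-i\theta_{k+1}}\varphi\circ G_k$. Therefore $Y_k=G_k(X[0,T^\delta_{k\delta}])$, and (\ref{horo}) gives
\begin{equation}
\PP\Big[\inf_{s<T^\delta_t}Q^\delta_t(X(s))<\eps\Big]\le\eps,\qquad t=0,\delta,2\delta,\dots\label{horo2}
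\end{equation}

\noindent{\bf Proof of Theorem \ref{main}(a).} Let $\delta\to0$ through powers of $1/2$. By Lemma \ref{step} and Donsker's theorem for triangular arrays, $\xi^\delta$ converges in law to the driving function in (L3). So the pairs $(X,\xi^\delta)$ are tight. By Skorokhod's representation, along a subsequence there are copies $(X^\delta,\xi^\delta)$ of these pairs which converge a.s., locally uniformly, to a pair $(X,\xi)$. Here $X$ is a stopped Brownian motion and $\xi$ drives a radial SLE$_2$ curve $\beta$. Let $T_t$ be the exit time of $X$ from $D_t$.

Fix a dyadic $t\ge0$. If $s<T_t$, then $X[0,s]$ is a compact subset of $D_t$. By (L1), $X^\delta[0,s]\subset D^\delta_t$ for small $\delta$, and $Q^\delta_t(X^\delta(s))\to Q_t(X(s))$. So by Fatou's lemma, (\ref{horo2}) holds for the limit too. Letting $\eps\to0$, we get
$$\inf_{s<T_t}Q_t(X(s))>0\qquad\mbox{a.s.}$$
Thus $e^{-i\xi(t)}g_t(X(s))$, $s<T_t$, stays in a disc which touches $\TT$ only at $1$. Its modulus tends to $1$ as $s\uparrow T_t$, so it converges to $1$. By (L2),
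\begin{equation}
X(T_t)=\beta(t).\label{tip}
\end{equation}

Almost surely (\ref{tip}) holds for all dyadic $t$. The function $T_t$ is nonincreasing. It is also right-continuous, because for $s<T_t$ the set $X[0,s]$ is at positive distance from $\beta[0,t]$. Hence (\ref{tip}) holds for all $t\ge0$. It follows that $\beta(t)$ has a limit as $t\to\infty$, and the limit is $0$ since $\beta[0,t]$ comes within $e^{-t}$ of $0$. Put $\beta(\infty)=0$ and $T_\infty=0$. Then
$$\beta[0,t]\cap X[0,T_t]=\{\beta(t)\}=\{X(T_t)\},\qquad 0\le t\le\infty.$$
This is (\ref{def}) for the curve $X(\tau-s)$, with $w(t)=\tau-T_t$. $\Box$

\section{Erasure in the Forward Direction}
In this section we prove Theorem \ref{main}(b). Let $n$ range over powers of $2$. Let $X_n$ be a simple random walk on $n^{-1}\Z^2$ from $0$, linearly interpolated, with steps of duration $1/(2n^2)$. Stop it at the first time $\tau_n$ when it is at a vertex outside $\D$. Besides Donsker's theorem we use three textbook facts \cite{Law,LL}.
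\begin{itemize}
\item[(W1)] The reversal of the loop-erasure of $X_n$ has the same law as the loop-erasure of the reversal of $X_n$. (Both laws give a path of $k$ steps the weight $4^{-k}$ times the determinant of the Green function on its vertices in $\D$.)
\item[(W2)] Beurling's estimate. Let $A$ be a lattice path of diameter at least $r$. A walk started within distance $\eps$ of $A$ gets to distance $r/2$ from its starting point without hitting $A$ with probability at most $C(\eps/r)^{1/2}$.
\item[(W3)] Harnack's principle. Nonnegative discrete harmonic functions on a domain, equal to $1$ at $0$, are locally uniformly bounded. As $n\to\infty$, a subsequence converges locally uniformly to a harmonic function.
\end{itemize}

Let $\gamma_n$ be the loop-erasure of $X_n$, parametrized so that it moves with $X_n$ during the steps that are kept, and rests at all other times. On every time interval the oscillation of $\gamma_n$ is at most that of $X_n$, so the $\gamma_n$ are tight. Passing to a subsequence and using Skorokhod's representation, we may assume that a.s.\ $\tau_n\to\tau$ and $(X_n,\gamma_n)\to(X,\gamma)$ uniformly. We have $\gamma[0,s]\subset X[0,s]$ for all $s$. Moreover $\gamma(s)=X(s)$ if $s\in\{0,\tau\}$, or if $\gamma$ is not constant in any neighborhood of $s$.

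\begin{Lemma}\label{erasure}
Almost surely, $\gamma$ with its intervals of constancy collapsed is a simple curve and a loop-erasure of $X$. It meets $\TT$ only at its endpoint $X(\tau)$.
\end{Lemma}
{\bf Proof.} We first show that a.s.
\begin{equation}
\mbox{if $s\le u\le\tau$ and $\gamma(s)=X(u)$, then $\gamma$ is constant on $[s,u]$.}\label{noreturn}
\end{equation}
If this fails, there are dyadic $p<q$ in $(s,u)$ such that $\gamma$ is constant on neither $[s,p]$ nor $[p,q]$. So for some dyadic $p<q$ and rational $r>0$ the following event $E$ occurs: $q<\tau$; $\gamma$ is not constant on $[p,q]$; the diameter of $\gamma[0,p]$ and its distance from $\TT$ both exceed $r$; and $X[q,\tau]$ meets $\gamma[0,p]$.

Fix $p,q,r$. Let $A_n$ be the part of the loop-erasure of $X_n[0,q]$ that is traced by time $p$. It is determined by $X_n[0,q]$. If $\gamma_n$ moves during $[p,q]$, then $A_n=\gamma_n[0,p]$, and $X_n$ does not visit $A_n$ after time $q$. Hence on $E$, for any $\eps<r/2$ and all large $n$, the diameter of $A_n$ and its distance from $\TT$ exceed $r$, and after time $q$ the walk comes within $\eps$ of $A_n$ and then leaves $\D$ without hitting $A_n$. By the strong Markov property and (W2), this has probability at most $C(\eps/r)^{1/2}$. Fatou's lemma gives $\PP[E]=0$, which proves (\ref{noreturn}).

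Let $w(s)$ be the right endpoint of the maximal interval in $[0,\tau]$ which contains $s$ and on which $\gamma$ is constant. Then $X(w(s))=\gamma(s)$. So $\gamma(s)\in\TT$ only if $w(s)=\tau$, and $w(0)=0$ because $X$ does not return to $0$. If $\gamma(s')=X(u)$ with $s'\le s$ and $u\ge w(s)$, then (\ref{noreturn}) shows that $\gamma$ is constant on $[s',u]$, so this point is $\gamma(s)$. This is (\ref{def}). Taking $u=w(s)$ shows that the collapsed curve is simple. $\Box$

\vskip 3mm
Let $\beta$ be the reversal of this simple curve, parametrized by capacity, and let $\xi$ be its driving function, with $\xi(0)\in[0,2\pi)$. It remains to find the law of $\xi$. For a simple lattice path $\eta$ of which only the first vertex is outside $\D$, let $H_\eta(z)$ be the probability that a walk from $z$ first hits $\eta\cup(\C\sem\D)$ at the last vertex of $\eta$. The next lemma is deterministic.

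\begin{Lemma}\label{kernel}
Let $\beta$ be as in (L2), and let $t>0$. Suppose that such lattice paths $\eta_n$ converge to $\beta[0,t]$, uniformly up to reparametrization, and that $H_{\eta_n}(0)>0$. Then $h_n:=H_{\eta_n}/H_{\eta_n}(0)\to Q_t$ locally uniformly in $D_t$.
\end{Lemma}
{\bf Proof.} By (W3) we may assume that $h_n$ converges to a harmonic function $h\ge0$ on $D_t$, with $h(0)=1$. It suffices to show that $h$ tends to $0$ at each $\zeta\in\pa D_t$ other than $\beta(t)$. Indeed, $h\circ g_t^{-1}$ then vanishes on $\TT\sem\{e^{i\xi(t)}\}$, and so it is the Poisson kernel with pole $e^{i\xi(t)}$.

Choose $s\in(0,t)$ with $\zeta\notin\beta[s,t]$. The two radii ending at the preimages of $\beta(s)$ are mapped by $g_t^{-1}$ onto a Jordan curve $L\subset\D$ through $0$. It meets $\beta[0,t]$ only at $\beta(s)$, and has $\beta(t)$ inside and $\zeta$ outside. Choose $r>0$ so that these two points are at distance more than $2r$ from $L$. Let $U$ be the disc of radius $r$ about $\zeta$, and let $a_n$ be the last vertex of $\eta_n$.

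Fix a small $\eps>0$, and let $n$ be large. Say that a lattice path from $0$ {\it follows} $L$ in a given direction if, suitably parametrized, it stays within $\eps$ of $L$ traversed once in that direction. By Donsker's theorem and the support theorem for Brownian motion, for each of the two directions an initial part of the walk follows $L$ with probability at least $c$, where $c>0$ does not depend on $n$. Such a path stays in $\D$. It must hit $\eta_n$, because after being closed by a short segment near $0$ it winds around $a_n$ but not around the first vertex of $\eta_n$.

Take one such path for each direction, stop each when it first hits $\eta_n$, and join the two endpoints along $\eta_n$. If $\eps$ is small, both endpoints are close to $\beta(s)$. Since $\beta$ is simple, so is the arc joining them. The resulting closed curve is thus uniformly within $r$ of $L$, up to reparametrization. By winding numbers, it separates $a_n$ from $U$.

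Now let $z\in U$ be a vertex with $h_n(z)=m>0$. By the maximum principle there is a lattice path $\Gamma$ from $z$ to $a_n$ on which $h_n\ge m$. It meets $\eta_n$ only at $a_n$. Since it crosses the closed curve, it meets one of the two stopped paths. These paths were arbitrary, so for one of the two directions {\it every} path that follows $L$ hits $\Gamma$ before $\eta_n$. Optional stopping gives $1=h_n(0)\ge cm$. Hence $h_n\le1/c$ on $U$.

Finally, $\eta_n\cup(\C\sem\D)$ contains a lattice path of diameter at least $r$ whose distance from $\zeta$ tends to $0$, and $h_n=0$ on the part of this set in $U$. By (W2) and optional stopping, $h(z)\le Cc^{-1}(|z-\zeta|/r)^{1/2}$ for $z\in D_t$ near $\zeta$. $\Box$

\vskip 3mm
\noindent{\bf Proof of Theorem \ref{main}(b).} Let $\eta$ be a lattice path as above, and run a walk from $z\notin\eta$ until it leaves $\D$. The loop-erasure of the reversed walk begins with $\eta$ if and only if the walk first hits $\eta$ at its last vertex, and the reversal of the rest of the walk has loop-erasure $\eta$. By the strong Markov property, the probability of this is $H_\eta(z)$ times a factor which does not depend on $z$. So $H_\eta(z)/H_\eta(0)$ is the likelihood ratio of $\eta$ for the starting points $z$ and $0$.

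Let $\eta_n^t$ be the reversal of $\gamma_n$, stopped at the first vertex where its capacity is at least $t$. Fix $T>0$ and $z$ with $|z|<e^{-T}/8$, and take vertices $z_n\to z$. For large $n$, any path stopped in this way at capacity $T$ stays outside the disc of radius $e^{-T}/5$ about $0$. So by (W1) and (W3), the likelihood ratios
$$M_n(t)=H_{\eta^t_n}(z_n)/H_{\eta^t_n}(0),\qquad 0<t\le T,$$
form a martingale for the filtration generated by $\eta_n^t$, bounded uniformly in $n$.

Capacity is strictly increasing along $\beta$, and is continuous under uniform convergence of slits by Carath\'eodory's kernel theorem. Hence $\eta^t_n\to\beta[0,t]$, uniformly up to reparametrization, and $M_n(t)\to Q_t(z)$ by Lemma \ref{kernel}. For $0<s<t\le T$ and any bounded continuous functional $\Phi$ of a curve, we get
$$\EE\big[(Q_t(z)-Q_s(z))\,\Phi(\beta[0,s])\big]=\lim_n\EE\big[(M_n(t)-M_n(s))\,\Phi(\eta_n^s)\big]=0.$$
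Thus $Q_t(z)$, $0\le t\le T$, is a bounded martingale for the filtration of $\beta$, the case $s=0$ following by continuity.

Since $Q_t(z)=1+2\Ree(e^{t-i\xi(t)}z)+O(|z|^2)$, taking the first Fourier coefficient on a small circle shows that $N_t=e^{t+i\xi(t)}$ is a martingale. So $\xi$ is a continuous semimartingale, and by It\^o's formula
$$dN_t/N_t=i\,d\xi(t)+dt-\tfrac12\,d\langle\xi\rangle_t.$$
The imaginary part shows that $\xi$ is a local martingale, and the real part shows that $\langle\xi\rangle_t=2t$. Also $e^{i\xi(0)}=X(\tau)$ is uniform on $\TT$. By L\'evy's theorem $\xi$ has the law in (L3), so $\beta$ is a radial SLE$_2$ curve. By Lemma \ref{erasure}, its reversal is a loop-erasure of $X$. $\Box$

\section{Some Remarks}
\begin{itemize}
\item We have not addressed whether the loop-erasure is unique, or whether it is a function of the Brownian path \cite{LSW-2,Zhan}. Each $\xi^\delta$ in Section 4 is an explicit function of $X$. If these converged in probability along some sequence $\delta\to0$, we would have a deterministic way to erase the loops of the time-reversal. We have proved only convergence in law.
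\item Section 5 identifies every subsequential limit of $\gamma_n$. So it contains a proof, for the disc and dyadic meshes, of the theorem of \cite{LSW-2} that the reversed LERW converges to radial SLE$_2$, uniformly up to reparametrization.
\end{itemize}

\end{document}
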